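\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Sp}{\operatorname{Sp}}


\title[Spectral decompositions of Dirac operators]
{A short proof of the Bari--Markus property for 1D Dirac operators
with regular boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be the Dirac operator
$$
Ly=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\frac{dy}{dx}
+\begin{pmatrix}0&P(x)\\Q(x)&0\end{pmatrix}y,\qquad x\in[0,\pi],
$$
with $P,Q\in L^2$ and regular boundary conditions. Djakov and Mityagin
proved that its Riesz projections are quadratically close to those of the
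free operator,
$$
\sum_{|n|>N}\|P_{n,\alpha}-P^0_{n,\alpha}\|^2<\infty,
$$
and form a Riesz basis of projections. We give a short self-contained proof,
which is the same for all regular boundary conditions. Parseval's identity
shows that the first term of the perturbation series for the resolvent is
square summable in norm, and this estimate controls the rest of the series.
The localization of the spectrum and, for strictly regular conditions, the
$\ell^2$-asymptotics of the eigenvalues follow as well.
\end{abstract}

\maketitle

{\it Keywords}: Dirac operators, regular boundary conditions, Riesz
projections, Bari--Markus property

{\it MSC:} 34L10, 34L40, 47E05.\vspace{5mm}

{\em CONTENT}

\begin{enumerate}
\item[1.] Introduction
\item[2.] Preliminaries on Riesz bases of projections
\item[3.] Regular boundary conditions; reduction to a periodic problem
\item[4.] Matrix representation and estimates of the free resolvent
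\item[5.] Localization of spectra
\item[6.] Bari--Markus property for regular boundary conditions
\item[7.] Miscellaneous
\end{enumerate}

\section{Introduction}

Regular boundary conditions ($bc$) have been the standard setting for
non-selfadjoint eigenfunction expansions since the work of Birkhoff
\cite{Bir} and Tamarkin \cite{Tam}. For scalar differential operators,
strictly regular $bc$ give a Riesz basis of root functions
(Mikhailov \cite{Mi}, Keselman \cite{Ke}, Dunford and Schwartz \cite{DS}).
If the $bc$ are only regular, the root functions may have to be grouped
(Shkalikov \cite{Sh}).

For the Dirac operator
\begin{equation}\label{i1}
Ly=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\frac{dy}{dx}+v(x)y,\qquad
v=\begin{pmatrix}0&P\\Q&0\end{pmatrix},\quad P,Q\in L^2([0,\pi]),
\end{equation}
the corresponding theorem is due to P.~Djakov and B.~Mityagin. They treated
periodic, antiperiodic and Dirichlet $bc$ in \cite{DM10}, and all regular
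$bc$ in \cite[Theorems 15 and 20]{DM12}. Their proof expands the Riesz
projections in powers of the potential and removes the terms with zero
residue. What remains is split into four families of multiple sums, which are
estimated in every order in \cite[Proposition 6]{DM10}.

Several other methods are now available. The method of similar operators was
applied to periodic, antiperiodic and Dirichlet $bc$ in
\cite{BDS,BKU}. Ya.~Mykytyuk and D.~Puyda \cite{MP} gave a simpler proof of the
Bari--Markus property for certain separated $bc$, with matrix potentials,
using a representation of the resolvent. For all regular $bc$ the basis
property was extended to $L^1$-potentials by A.~Savchuk and A.~Shkalikov
\cite{SSh}, A.~Lunyov and M.~Malamud \cite{LM}, and A.~Savchuk and
I.~Sadovnichaya \cite{SSa}. These three proofs rest on asymptotics of
solutions, supported respectively by a Pr\"ufer substitution, transformation
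operators and estimates of the Green function. Recently B.~Mityagin and
P.~Siegl \cite{MS} treated a class of distributional potentials with
Dirichlet $bc$.

Here we prove the theorem of \cite{DM12} by estimating only the first term of
the perturbation series. Let $R$ and $R^0$ be the perturbed and the free
resolvent, and let $V$ be the perturbation. Then
\begin{equation}\label{i2}
R-R^0=(R^0VR^0)\,(I-VR^0)^{-1}.
\end{equation}
The norms of the first factor near the $n$-th free eigenvalues form an
$\ell^2$-sequence, by Parseval's identity. The same fact makes
$(VR^0)^2=V(R^0VR^0)$ small for large $|n|$, so the second factor is bounded.
Thus the resolvents themselves are quadratically close, and it remains to
integrate. We need no cancellation of residues, no asymptotics of solutions,
no adjoint problem and no separate completeness theorem.

Most of the ingredients have earlier sources. The change of variables in
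Section 3 is a matrix form of the isomorphisms used in
\cite[Section 3]{DM12} to construct the free bases, and the Hankel form of $V$
is \cite[Lemma 9]{DM12}. The link between Dirac systems and equations with a
reflection is well known; see \cite{BKh,BKU}. Estimates of $(VR^0)^2$ were
used for localization of spectra in \cite[Section 1.2]{DM06}, and the case
$s=0$ of \cite[Proposition 6]{DM10} is a relative of our bound for $R^0VR^0$.
The homotopy argument for the dimensions and the use of the Bari--Markus
criterion follow \cite{DM12}. Our contribution is to combine these through
(\ref{i2}), which makes estimates of the higher terms unnecessary.

Section 2 contains a proof of the Bari--Markus criterion. Section 3 reduces
every regular problem to a periodic one. All the estimates are in Lemma
\ref{key} of Section 4. They give the localization of spectra in Section 5
and the main result, Theorem \ref{main}, in Section 6.

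\section{Preliminaries on Riesz bases of projections}

1. {\em Riesz projections.} We use the following standard facts
\cite[Chapter III, Section 6]{Ka}. Let $L$ be a closed operator, and let $D$
be a disc or a rectangle whose boundary lies in the resolvent set. Then
$$
P_D=\frac1{2\pi i}\int_{\partial D}(\lambda-L)^{-1}d\lambda
$$
is a bounded projection that depends only on the set $D\cap\Sp L$. This set is
the spectrum of $L$ on the range of $P_D$, and
$LP_D=\frac1{2\pi i}\int_{\partial D}\lambda(\lambda-L)^{-1}d\lambda$.
Projections for disjoint parts of the spectrum have product zero.

We write $\dim P$ for the rank of a projection $P$. If two projections are at
distance less than $1$, each is injective on the range of the other. Hence
the rank is constant along a norm-continuous path of projections.
\vspace{2mm}

2. {\em The Bari--Markus criterion.} Let $(E_\gamma)$ be a countable family of
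mutually orthogonal selfadjoint projections in a Hilbert space, with sum $I$.
If $U$ is bounded and boundedly invertible, the family
$P_\gamma=UE_\gamma U^{-1}$ is called a {\em Riesz basis of projections}. In
that case $f=\sum_\gamma P_\gamma f$ unconditionally for every $f$. The next
statement is classical (see \cite[Chapter VI]{GK}); we include its proof.

\begin{Theorem}\label{BM}
Let $(E_\gamma)$ be as above, and let $P_\gamma$ be bounded projections with
$P_\gamma P_\delta=0$ for $\gamma\ne\delta$. If
$$
\dim P_\gamma=\dim E_\gamma<\infty\quad\text{for all }\gamma,\qquad
\sum_\gamma\|P_\gamma-E_\gamma\|^2<\infty,
$$
then $P_\gamma=UE_\gamma U^{-1}$ for some bounded, boundedly invertible $U$.
\end{Theorem}

\begin{proof}
Choose injective linear maps $J_\gamma$ from the range of $E_\gamma$ to the
range of $P_\gamma$. Whenever $\|P_\gamma-E_\gamma\|<1$, and so for all but
finitely many $\gamma$, take $J_\gamma$ to be the restriction of $P_\gamma$.
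Then $K_\gamma=J_\gamma E_\gamma-E_\gamma$ satisfies
$K_\gamma=K_\gamma E_\gamma$ and $\sum\|K_\gamma\|^2<\infty$. For any finite
set $F$ of indices,
$$
\Big\|\sum_{F}K_\gamma f\Big\|\le\sum_F\|K_\gamma\|\,\|E_\gamma f\|
\le\Big(\sum_F\|K_\gamma\|^2\Big)^{1/2}\|f\|.
$$
So $K=\sum K_\gamma$ converges in norm and is compact. Put $U=I+K$. Then
$Uf=\sum J_\gamma E_\gamma f$, whence $P_\gamma U=J_\gamma E_\gamma=UE_\gamma$.
If $Uf=0$, this gives $E_\gamma f=0$ for all $\gamma$, so $f=0$. By the
Fredholm alternative, $U$ is invertible.
\end{proof}

\section{Regular boundary conditions; reduction to a periodic problem}

We work in $H=L^2([0,\pi],\mathbb C^2)$ with the measure $dx/\pi$. For vectors
and matrices, $|\cdot|$ is the Euclidean norm of the entries. For vector or
matrix functions, $\|\cdot\|$ is the $L^2$-norm. The indices $j,k,n$ run over
$2\mathbb Z$, and $C,C_0$ denote constants that depend only on $bc$.
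\vspace{2mm}

1. {\em Boundary conditions.} Two linear boundary conditions for
$y=(y_1,y_2)^t$ can be written, with $2\times2$ matrices $A_{14}$ and $A_{23}$,
as
\begin{equation}\label{bc}
A_{14}\begin{pmatrix}y_1(0)\\y_2(\pi)\end{pmatrix}
+A_{23}\begin{pmatrix}y_1(\pi)\\y_2(0)\end{pmatrix}=0.
\end{equation}
The operator $L$ is defined by (\ref{i1}) on the functions in
$H^1([0,\pi],\mathbb C^2)$ that satisfy (\ref{bc}). The free operator $L^0$
corresponds to $v=0$. The following is the definition used in \cite{DM12}.

\begin{Definition}
The conditions (\ref{bc}) are {\bf regular} if $A_{14}$ and $A_{23}$ are
invertible. They are {\bf strictly regular} if, in addition, the roots
$z_1,z_2$ of $\det(zA_{14}+A_{23})=0$ are distinct.
\end{Definition}

Assume that the $bc$ are regular. The numbers $z_1,z_2$ are the eigenvalues of
the invertible matrix $M=-A_{14}^{-1}A_{23}$. Write
$z_\alpha=e^{i\pi\tau_\alpha}$ with $|\Re(\tau_1-\tau_2)|\le1$, so that
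$\tau_1=\tau_2$ if $z_1=z_2$. Then
\begin{equation}\label{log}
M=Ge^{i\pi\Theta}G^{-1},
\end{equation}
where $\Theta$ has the eigenvalues $\tau_1,\tau_2$. Indeed, if $z_1\ne z_2$,
take $\Theta=\operatorname{diag}(\tau_1,\tau_2)$ and let $G$ diagonalize $M$.
Otherwise $M=z_1(I+X)$ with $X^2=0$, and we take $G=I$ and
$\Theta=\tau_1I+X/(i\pi)$.
\vspace{2mm}

2. {\em Change of variables.} Put $F(x)=Ge^{ix\Theta}$, and define $y=Ww$ by
\begin{equation}\label{W}
\begin{pmatrix}y_1(\pi-x)\\y_2(x)\end{pmatrix}=F(x)w(x).
\end{equation}
Clearly $W$ is an isomorphism of $H$ and of $H^1$, and it does not depend on
$v$.

\begin{Lemma}\label{red}
The operator $W^{-1}LW$ has the domain $\{w\in H^1:w(\pi)=w(0)\}$ and acts by
$$
w\mapsto -iw'+\Theta w+p(x)w(\pi-x),
$$
where
$$
p(x)=F(x)^{-1}\begin{pmatrix}0&P(\pi-x)\\Q(x)&0\end{pmatrix}F(\pi-x),
\qquad \|p\|\le C\|v\|.
$$
\end{Lemma}

\begin{proof}
Let $u(x)$ be the left side of (\ref{W}). Condition (\ref{bc}) says that
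$u(\pi)=Mu(0)$. By (\ref{log}), this means $w(\pi)=w(0)$. Reflecting the first
component of $Ly$ in the same way, we get
$$
-iu'(x)+\begin{pmatrix}0&P(\pi-x)\\Q(x)&0\end{pmatrix}u(\pi-x).
$$
Now substitute $u=Fw$ and use $-iF'=F\Theta$.
\end{proof}

Conjugation by $W$ preserves spectra, ranks and Riesz bases. It changes
operator norms by at most a factor depending on $bc$. So in all proofs below
we may, and do, take
\begin{equation}\label{model}
L=L^0+V,\qquad L^0=-i\frac d{dx}+\Theta,\qquad (Vw)(x)=p(x)w(\pi-x),
\end{equation}
with periodic boundary conditions.

\section{Matrix representation and estimates of the free resolvent}

1. {\em Matrices.} The space $H$ is the orthogonal sum of the planes
$H_k=\{e^{ikx}\xi:\xi\in\mathbb C^2\}$, $k\in2\mathbb Z$, and $L^0$ acts on
$H_k$ as $k+\Theta$. Hence $\Sp L^0=\{k+\tau_\alpha\}$, and
$R^0_\lambda=(\lambda-L^0)^{-1}$ acts on $H_k$ as the matrix $r(\lambda-k)$,
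where $r(z)=(z-\Theta)^{-1}$.

Since $k$ is even, $V(e^{ikx}\xi)=p(x)e^{-ikx}\xi$. So the $(j,k)$ block of
$V$ is $\hat p(j+k)$, where
$$
\hat p(k)=\frac1\pi\int_0^\pi p(x)e^{-ikx}dx,\qquad
\sum_k|\hat p(k)|^2=\|p\|^2 .
$$

2. {\em Discs and strips.} For strictly regular $bc$, let $\alpha\in\{1,2\}$
and
$$
\rho=\min\big(1-|\Re(\tau_1-\tau_2)|/2,\;|\tau_1-\tau_2|/2\big).
$$
Otherwise let $\alpha$ take only the value $1$, and let $\rho=1/4$. With
$\sigma=\Re(\tau_1+\tau_2)/2$, put
$$
D_n^\alpha=\{\lambda:|\lambda-n-\tau_\alpha|<\rho\},\qquad
\Omega_n=\{\lambda:|\Re\lambda-\sigma-n|\le1\}\setminus\bigcup_\alpha D_n^\alpha.
$$
The discs are pairwise disjoint, and $D_n^\alpha$ lies in the interior of the
$n$-th strip. Thus $\Omega_n$ contains the circles $\partial D_n^\alpha$, and
its distance from $\Sp L^0$ is at least $\rho$.

On the set where $|z-\tau_1|,|z-\tau_2|\ge\rho$, the function $(1+|z|)|r(z)|$
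is continuous and bounded at infinity, hence bounded. Therefore
\begin{equation}\label{r}
|r(\lambda-k)|\le\frac{C}{1+|k-n|+|\Im\lambda|},\qquad\lambda\in\Omega_n .
\end{equation}

3. {\em The main estimate.}

\begin{Lemma}\label{key}
Let $V$ be given by (\ref{model}) with any matrix function $p\in L^2$.

(a) $\|VR^0_\lambda\|\le C_0\|p\|\,(1+|\Im\lambda|)^{-1/2}$ for
$\lambda\in\bigcup_n\Omega_n$.

(b) The numbers
$\varepsilon_n=\sup_{\lambda\in\Omega_n}\|R^0_\lambda VR^0_\lambda\|$ satisfy
$\sum_n\varepsilon_n^2\le C\|p\|^2$.

(c) $\sup_{\lambda\in\Omega_n}\|(VR^0_\lambda)^2\|\to0$ as $|n|\to\infty$.
\end{Lemma}

\begin{proof}
(a) Let $f=\sum e^{ikx}f_k$. By (\ref{r}) and the Cauchy inequality,
$$
\sup_x|(R^0_\lambda f)(x)|\le\sum_k|r(\lambda-k)|\,|f_k|
\le C_0(1+|\Im\lambda|)^{-1/2}\|f\|.
$$
It remains to note that $\|Vw\|\le\|p\|\sup|w|$.

(b) The $(n+j,n+k)$ block of $R^0_\lambda VR^0_\lambda$ is
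$$
r(\lambda-n-j)\,\hat p(2n+j+k)\,r(\lambda-n-k).
$$
The operator norm is at most the Hilbert--Schmidt norm, so (\ref{r}) gives
$$
\varepsilon_n^2\le C\sum_{j,k}\frac{|\hat p(2n+j+k)|^2}{(1+|j|)^2(1+|k|)^2}.
$$
Sum over $n$ first. For fixed $j$ and $k$ the numerators add up to at most
$\|p\|^2$, and the remaining series in $j,k$ converges.

(c) Let $p_m$ equal $p$ where $|p|\le m$ and $0$ elsewhere. The corresponding
operator $V_m$ has norm at most $m$, and
$$
(VR^0_\lambda)^2=V_m\,(R^0_\lambda VR^0_\lambda)
+\big((V-V_m)R^0_\lambda\big)(VR^0_\lambda).
$$
By (a), for $\lambda\in\Omega_n$ the norm of this operator is at most
$m\varepsilon_n+C_0^2\|p-p_m\|\,\|p\|$. Let $|n|\to\infty$, using (b), and then
let $m\to\infty$.
\end{proof}

\section{Localization of spectra}

Fix any
$$
T\ge 1+\max_\alpha|\Im\tau_\alpha|+4C_0^2\|p\|^2 .
$$
By Lemma \ref{key}(c), every sufficiently large even $N$ has the property that
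\begin{equation}\label{N}
\|(VR^0_\lambda)^2\|\le1/2\qquad\text{for }\lambda\in\Omega_n,\ |n|>N.
\end{equation}
Fix such an $N$, and put
$$
\mathcal R_{NT}=\{\lambda:|\Re\lambda-\sigma|<N+1,\ |\Im\lambda|<T\},\qquad
\mathcal D=\mathcal R_{NT}\cup\bigcup_{|n|>N,\,\alpha}D_n^\alpha .
$$
This is a disjoint union of open sets, so their boundaries lie outside
$\mathcal D$.

\begin{Theorem}\label{loc}
For $|\zeta|\le1$, the operator with potential $\zeta v$ has its spectrum in
$\mathcal D$. Its resolvent is continuous in $\zeta$ in the operator norm,
uniformly for $\lambda\notin\mathcal D$. Moreover,
$R_\lambda=(\lambda-L)^{-1}$ satisfies
\begin{equation}\label{res}
\|R_\lambda-R^0_\lambda\|\le C(1+\|v\|)\,\varepsilon_n,\qquad
\lambda\in\Omega_n,\ |n|>N.
\end{equation}
\end{Theorem}

\begin{proof}
Let $\lambda\notin\mathcal D$ and $B=VR^0_\lambda$. If
$|\Re\lambda-\sigma|\ge N+1$, then $\lambda\in\Omega_n$ for some $|n|>N$, and
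(\ref{N}) applies. Otherwise $|\Im\lambda|\ge T$. Then $\lambda$ lies in no
disc, because $\rho\le1$, and Lemma \ref{key}(a) gives $\|B\|\le1/2$. In both
cases $\|B\|\le C_0\|p\|$ and $\|B^2\|\le1/2$. Hence
$$
(I-\zeta B)^{-1}=(I+\zeta B)\sum_{s\ge0}(\zeta B)^{2s}
$$
exists and has norm at most $2(1+C_0\|p\|)$. The series converges uniformly in
$\lambda$ and $\zeta$.

On the domain of $L^0$ we have
$\lambda-L^0-\zeta V=(I-\zeta B)(\lambda-L^0)$. So $L^0+\zeta V$ is closed and
has the resolvent $R^0_\lambda(I-\zeta B)^{-1}$ at $\lambda$. Since
$\|R^0_\lambda\|\le C$ by (\ref{r}), the first two claims follow. For
$\zeta=1$ we get
$$
R_\lambda-R^0_\lambda=R^0_\lambda B(I-B)^{-1}
=(R^0_\lambda VR^0_\lambda)(I-B)^{-1},
$$
which gives (\ref{res}).
\end{proof}

\section{Bari--Markus property for regular boundary conditions}

By Theorem \ref{loc}, the Riesz projections
\begin{equation}\label{proj}
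S_N=\frac1{2\pi i}\int_{\partial\mathcal R_{NT}}R_\lambda\,d\lambda,\qquad
P_{n,\alpha}=\frac1{2\pi i}\int_{\partial D_n^\alpha}R_\lambda\,d\lambda,
\quad|n|>N,
\end{equation}
are well defined. So are their counterparts $S_N^0$ and $P^0_{n,\alpha}$ for
$L^0$. Recall that $\alpha\in\{1,2\}$ for strictly regular $bc$, and
$\alpha=1$ otherwise.

\begin{Theorem}\label{main}
Let $L$ be the Dirac operator (\ref{i1}) with an $L^2$-potential and regular
boundary conditions, and let $N$ and $T$ be as in Section 5. Then
$\dim S_N=\dim S_N^0=2N+2$,
$$
\dim P_{n,\alpha}=\dim P^0_{n,\alpha}=
\begin{cases}1&\text{if the $bc$ are strictly regular,}\\
2&\text{otherwise,}\end{cases}
$$
and
\begin{equation}\label{bm}
\sum_\alpha\sum_{|n|>N}\|P_{n,\alpha}-P^0_{n,\alpha}\|^2
\le C(1+\|v\|)^2\|v\|^2<\infty.
\end{equation}
The projections (\ref{proj}) form a Riesz basis of projections. In particular,
for every $f\in L^2([0,\pi],\mathbb C^2)$,
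$$
f=S_Nf+\sum_\alpha\sum_{|n|>N}P_{n,\alpha}f
$$
with unconditional convergence.
\end{Theorem}

\begin{proof}
In the representation (\ref{model}), $S_N^0$ is the orthogonal projection onto
$\bigoplus_{|k|\le N}H_k$, which has dimension $2N+2$. For strictly regular
$bc$ the matrix $\Theta$ is diagonal, and $P^0_{n,\alpha}$ is the orthogonal
projection onto the $\alpha$-th coordinate line of $H_n$. Otherwise
$P^0_{n,1}$ is the orthogonal projection onto $H_n$. Thus the free projections
are mutually orthogonal and their sum is $I$.

By Theorem \ref{loc}, the projections (\ref{proj}) for the potential $\zeta v$
depend continuously on $\zeta\in[0,1]$. Their ranks are therefore constant,
which proves the statements on dimensions.

Integrating (\ref{res}) over $\partial D_n^\alpha$, we obtain
$$
\|P_{n,\alpha}-P^0_{n,\alpha}\|\le C(1+\|v\|)\,\varepsilon_n .
$$
Now (\ref{bm}) follows from Lemma \ref{key}(b). Finally, the projections
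(\ref{proj}) belong to disjoint parts of the spectrum, so their pairwise
products vanish, and Theorem \ref{BM} applies.
\end{proof}

\begin{Corollary}\label{cor}
The spectrum of $L$ is discrete. Counted with algebraic multiplicity, there
are $2N+2$ eigenvalues in $\mathcal R_{NT}$. Each disc $D_n^\alpha$, $|n|>N$,
contains one eigenvalue if the $bc$ are strictly regular, and two otherwise.

For strictly regular $bc$, the eigenvalues $\lambda_{n,\alpha}\in D_n^\alpha$
satisfy
$$
\sum_{|n|>N}|\lambda_{n,\alpha}-n-\tau_\alpha|^2<\infty,\qquad\alpha=1,2,
$$
and there is a Riesz basis of root functions of $L$, all but finitely many of
which are eigenfunctions.
\end{Corollary}

\begin{proof}
The first part follows from Theorem \ref{loc} and the ranks in Theorem
\ref{main}. Let the $bc$ be strictly regular and put $\mu=n+\tau_\alpha$. Since
$LP_{n,\alpha}=\lambda_{n,\alpha}P_{n,\alpha}$ and
$L^0P^0_{n,\alpha}=\mu P^0_{n,\alpha}$, we have
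$$
(\lambda_{n,\alpha}-\mu)P_{n,\alpha}
=\frac1{2\pi i}\int_{\partial D_n^\alpha}(\lambda-\mu)
(R_\lambda-R^0_\lambda)\,d\lambda .
$$
As $\|P_{n,\alpha}\|\ge1$, (\ref{res}) gives
$|\lambda_{n,\alpha}-\mu|\le C(1+\|v\|)\varepsilon_n$, and this sequence is in
$\ell^2$.

Next apply the operator $U$ of Theorem \ref{BM} to the standard orthonormal
bases of the planes $H_k$. This gives a Riesz basis made of one eigenfunction
for each disc and a basis of the range of $S_N$. Replace the latter by a
Jordan basis for $L$ on that finite-dimensional space.
\end{proof}

\section{Miscellaneous}

1. Theorem \ref{main} contains Theorems 15 and 20 of \cite{DM12}, with the
same discs. Theorem \ref{loc} corresponds to Theorems 12 and 14 there, and
Corollary \ref{cor} to Corollaries 18 and 21 and Theorem 19. We follow the
numbering of the arXiv version of August 2010.

That version gives $\dim S_N$ as $2N$. There are $N+1$ even integers in
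$[-N,N]$, so the correct value is $2N+2$. It also fixes the height $T$ with
other constants. This does not affect $S_N$, which is the Riesz projection for
the part of the spectrum outside the discs $D_n^\alpha$, $|n|>N$.
\vspace{2mm}

2. If $M$ is not diagonalizable, then $L^0$ has associated functions and
$r(z)$ has a double pole. This case needed no separate treatment, because the
estimates use $r$ only away from its poles, through (\ref{r}).
\vspace{2mm}

3. The assumption $v\in L^2$ is used throughout Lemma \ref{key}, and we do not
recover the results of \cite{SSh,LM,SSa} for $L^1$-potentials. Nor do we
consider the pointwise convergence and equiconvergence statements announced
without proof in \cite[Section 8]{DM12}.

\end{document}
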